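\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\reals{\mathbb{R}}
\def\sph{\mathbb{S}^2}
\def\SS{\mathcal{S}}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Improved Algebraic Decision Trees for Within-Triangle Intersection-Counting and Related \textsc{3Sum}-Hard Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We are given $n$ pairwise disjoint red segments, $n$ pairwise disjoint blue segments, and $n$ triangles in the plane, and seek the number of red-blue intersection points in each triangle. We solve this problem by a deterministic algebraic decision tree of constant degree and depth $O(n^{25/13+\eps})$, for any $\eps>0$. This improves the bound $O(n^{60/31+\eps})$ of Aronov, de Berg, Cardinal, Ezra, Iacono, and Sharir (2021). The improvement carries over to segment concurrency and to the intersection and coverage problems for three polygons. We also show that one of the two disjointness assumptions can be dropped, at an expected cost of $O(n^{103/52+\eps})$.

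The main step finds the orientation of the points $a_1\cap b_1$, $a_2\cap b_2$, $a_3\cap b_3$ for all combinations of $N$ red and $N$ blue triples of lines. Range searching in the six-dimensional space of triples does this with $O(N^{12/7+\eps})$ sign tests. We use $O(N^{5/3+\eps})$ tests, by partitioning the five-dimensional space of collinear triples of points instead.
\end{abstract}

%-------------------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------------------

Consider a set $A$ of $n$ pairwise disjoint segments in the plane, a second such set $B$, and a set $C$ of $n$ triangles. The \emph{within-triangle intersection-counting} problem asks, for every $\Delta\in C$, at how many points of $\Delta$ a segment of $A$ meets a segment of $B$. Chan~\cite{Chan} observed that the following \textsc{3Sum}-hard problems reduce to it in near-linear time.
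\begin{enumerate}[(i)]
\item \emph{Intersection of three polygons.} Do three given simple $n$-gons have a common point?
\item \emph{Coverage by three polygons.} Is a given triangle contained in the union of three given simple $n$-gons?
\item \emph{Segment concurrency.} Given three sets of $n$ pairwise disjoint segments, does some point lie on a segment of each set?
\end{enumerate}
He solved all four problems on the real RAM in $O((n^2/\log^2 n)\log^{O(1)}\log n)$ time.

We work in the \emph{algebraic decision-tree model}. Here an algorithm learns about its input only by testing signs of constant-degree polynomials in the input coordinates, and its cost is the number of tests. Aronov, de Berg, Cardinal, Ezra, Iacono, and Sharir~\cite{ABCEIS} solved the four problems in this model at cost $O(n^{60/31+\eps})$. We know of no later improvement of their bound.

For \textsc{3Sum} itself, Gr{\o}nlund and Pettie~\cite{GP} gave decision trees of depth about $n^{3/2}$, and Kane, Lovett, and Moran~\cite{KLM} achieved near-linear depth. Much less is known for nonlinear predicates. Barba \emph{et al.}~\cite{BCILOS} test whether a trivariate polynomial vanishes on a product of three sets of reals at cost $O(n^{12/7+\eps})$. Aronov, Ezra, and Sharir~\cite{AES} detect a collinear triple among three planar point sets, two of which lie on constant-degree curves, at cost $O(n^{28/15+\eps})$. Alman and Vassilevska Williams~\cite{AV} recently found a truly subquadratic uniform algorithm for \textsc{3Sum}. This does not by itself speed up \textsc{3Sum}-hard problems; see~\cite{Fis}.

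We show that within-triangle intersection-counting, and with it problems (i)--(iii), can be solved with
\[
O(n^{25/13+\eps})
\]
sign tests (Theorem~\ref{thm:main}). The exponent thus drops from about $1.935$ to about $1.923$. The algorithm is deterministic, each test involves only constantly many input coordinates, and general position is not required. We also obtain a subquadratic bound when the segments of $B$ may cross one another (Theorem~\ref{thm:one}), and the bound $O(n^{9/5+\eps})$ when the sides of the ranges have constantly many directions (Theorem~\ref{thm:dir}).

The overall plan is that of~\cite{ABCEIS}. The intersection points are divided into small sets, the order types of all these sets are computed together by Fredman's trick~\cite{Fre}, and the sets are then searched with the sides of the triangles. Our gain is in the second of these steps.

\paragraph{Partitioning the space of witnesses.}
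That step needs the sign of a polynomial $F(\alpha,\beta)$ for $N$ triples of lines $\alpha=(a_1,a_2,a_3)$ and $N$ triples $\beta=(b_1,b_2,b_3)$, where $F$ vanishes when the points $a_i\cap b_i$ are collinear. In~\cite{ABCEIS} this is treated as a problem on points and surfaces in $\reals^6$. We use the fact that every zero of $F$ has a \emph{witness}, namely a line with three marked points, the $i$th of which lies on both $a_i$ and $b_i$. Witnesses have five degrees of freedom, and those compatible with a given triple of lines have only two. A polynomial partition of degree $E$ of the space of witnesses therefore produces about $E^5$ subproblems of size $N/E^3$, which suggests the exponent $5/3$.

Partitioning the space in which objects meet, rather than the space of their parameters, is an idea of Guth and Katz~\cite{GK}. Ezra and Sharir~\cite{ES} used it algorithmically, for instance to count intersections among $N$ lines in $\reals^3$ in $O(N^{3/2+\eps})$ time; see also~\cite{AAEKS}. We need two further arguments. First, we want all the signs of $F$, whereas witnesses describe only its zeros. We obtain the signs from a connectivity argument. Second, the partition can fail on its lower-dimensional parts. A dimension count shows that the triples responsible for such a failure have only five degrees of freedom, and in five dimensions standard range searching already has exponent $5/3$.

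Section~\ref{sec:batch} develops this technique. Section~\ref{sec:main} gives the main algorithm, and Section~\ref{sec:ext} the two extensions. Section~\ref{sec:disc} states what remains open.

%-------------------------------------------------------------------------
\section{Witness-based batched sign computation}\label{sec:batch}
%-------------------------------------------------------------------------

Throughout, $\eps>0$ is a sufficiently small constant, and \emph{bounded} means bounded independently of the input and its size. A set \emph{crosses} another set if it meets it without containing it.

\paragraph{Tame sets.}
Call a set, point, or map \emph{tame} if it is defined by a first-order formula over $\reals$ of bounded length, whose parameters are real constants and input coordinates. For example, the line supporting an input segment is tame, and so is the intersection point of two such lines. We use the following standard facts~\cite{BPR,vdD}, all of which hold uniformly in the parameters.
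\begin{itemize}
\item By quantifier elimination, a sentence of bounded length in the input coordinates can be decided by $O(1)$ sign tests, each of bounded degree and in boundedly many variables. The dimension of a tame set can be expressed by such formulas.
\item By cell decomposition, a tame set is a disjoint union of boundedly many tame sets, each admitting a tame homeomorphism onto some $\reals^m$. In particular, it has boundedly many connected components, and they are tame.
\item By definable choice, a nonempty tame set contains a tame point.
\end{itemize}
The formulas produced by the last two facts are found with $O(1)$ tests.

We also need \emph{approximations}. Take a family of $N$ tame sets, and a formula of bounded length with some additional real parameters. Each value of these parameters defines a \emph{range}, consisting of the members of the family that satisfy the formula. A \emph{$\rho$-approximation} is a subfamily in which the proportion of every range is within $\rho$ of its proportion in the whole family. For constant $\rho$, Chazelle and Matou\v{s}ek~\cite{CM} compute a $\rho$-approximation of bounded size, deterministically and in $O(N)$ time. They access the input only through an oracle that lists, in $k^{O(1)}$ time, the intersections of the ranges with any given $k$ members. In our setting the oracle has to list the realizable sign conditions of $O(k)$ polynomials in boundedly many variables. A cylindrical decomposition does this with $k^{O(1)}$ tests. These tests are legal, because each sample point of the decomposition is defined by boundedly many of the polynomials.

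%-------------------------------------------------------------------------
\subsection{A multi-level partition}
%-------------------------------------------------------------------------

We start from Guth's partitioning theorem, in the semi-algebraic form given in~\cite{AAEZ}. Let $Z(f)$ denote the real zero set of $f$.

\begin{theorem}[Guth~\cite{Guth}]\label{thm:guth}
Let $\SS$ be a multiset of $N$ semi-algebraic sets in $\reals^m$, each of dimension at most $q$ and of description complexity at most $b$. For every $E\ge1$ there is a nonzero polynomial $f$ of degree at most $E$ such that each connected component of $\reals^m\setminus Z(f)$ meets at most $KNE^{q-m}$ members of $\SS$. Here $K$ depends only on $m$ and $b$.
\end{theorem}

The next lemma is a variant of the multi-level partitions of~\cite{AAEZ,MP}. It keeps track of the dimension in which a set meets each level.

\begin{lemma}\label{lem:part}
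Fix $\delta,\eta\in(0,1/2]$. Let $Z$ be a tame set, and let $\SS_1,\SS_2$ be families of at most $N_1,N_2\ge 1$ tame sets, respectively. With $O(N_1+N_2)$ tests we can compute boundedly many tame sets $Z_i\subseteq Z$, called \emph{carriers}, bounded positive integers $E_i$, and a partition of $Z$ into connected tame \emph{cells}, each assigned to a carrier that contains it. With $m_i=\dim Z_i$, the following hold for $j=1,2$.
\begin{enumerate}[(a)]
\item We have $\sum_i E_i^{-\delta}\le\eta$, and $Z_i$ has at most $E_i^{m_i+\delta}$ cells.
\item For $0\le q\le m_i$, each cell of $Z_i$ meets at most $N_jE_i^{q-m_i+\delta}$ of the sets $S\in\SS_j$ that satisfy $\dim(S\cap Z_i)\le q$.
\item Each cell of $Z_i$ is crossed by at most $N_jE_i^{\delta-1}$ sets of $\SS_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\dim Z$, for all $\eta$ simultaneously; the empty set needs no carriers. Decompose $Z$ into boundedly many pieces homeomorphic to Euclidean spaces, and divide $\eta$ equally among them. We may thus assume that there is a tame homeomorphism $\varphi\colon Z\to\reals^m$. If $m=0$, take $Z$ as the only carrier and the only cell, with a sufficiently large $E$.

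Let $m\ge1$. For each $j$ we form $m+1$ families in $\reals^m$. For $q=0,\ldots,m-1$, one family consists of those sets $\varphi(S\cap Z)$, $S\in\SS_j$, that have dimension at most $q$. The last family consists of the boundaries of all the sets $\varphi(S\cap Z)$, and for it we put $q=m-1$. The complexity of all these sets is bounded independently of the integer $E$ chosen below.

For each family, compute an $E^{-m}$-approximation for the ranges ``meets $\omega$,'' where $\omega$ runs over the components of $\reals^m\setminus Z(f)$ with $\deg f\le E$. The approximation has bounded size. Hence the polynomials that satisfy Theorem~\ref{thm:guth} for it form a nonempty tame set, and we choose a tame one. Each component of the complement of its zero set meets at most $(K+1)N_jE^{q-m}$ members of the whole family.

Let $f$ be the product of these $2(m+1)$ polynomials. By the Milnor--Thom bound~\cite{BPR}, $\reals^m\setminus Z(f)$ has at most $K'E^m$ components, where $K'$ depends only on $m$. Make $Z$ a carrier, whose cells are the preimages of these components, and choose $E$ with $E^\delta\ge\max\{K+1,K',2/\eta\}$. This gives the bound on the number of cells, and also (b), which is trivial for $q=m$. If $S$ crosses a cell, then the boundary of $\varphi(S\cap Z)$ meets the image of that cell, because the cell is connected. This gives (c). The remaining set $\varphi^{-1}(Z(f))$ is tame and has dimension less than $m$. We partition it by induction, with $\eta/2$ in place of $\eta$.
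\end{proof}

Note that (a) implies $E_i^{\delta-1}\le E_i^{-\delta}\le1/2$. Hence all the recursions below terminate.

%-------------------------------------------------------------------------
\subsection{Partitioning the parameter space}
%-------------------------------------------------------------------------

The following range-searching bounds are essentially known~\cite{AAEZ,ABCEIS,CS}. We include a proof because we need them deterministically, and for sets $U$, $V$ that depend on the input.

\begin{lemma}\label{lem:param}
Let $U,V$ be tame sets with $\dim U\le d$, where $d\ge1$, and let $F$ be a polynomial of bounded degree on $U\times V$. Let $X\subseteq U$ and $Y\subseteq V$ consist of at most $M$ and $N$ tame points, respectively. All the signs of $F$ on $X\times Y$ can be determined
\begin{enumerate}[(a)]
\item with $O(N^{d+\eps}+M\log 2N)$ tests;
\item with $O(N^{2d/(d+1)+\eps})$ tests, if $M=N$ and also $\dim V\le d$.
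\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:part} to $U$, with $\delta=\eps/(d+3)$ and $\eta=1/2$. The first family consists of the points of $X$, and the second of the zero sets of $F(\cdot,\beta)$, for $\beta\in Y$. If the zero set of $\beta$ does not cross a cell, then $F(\cdot,\beta)$ has constant sign on that cell. With $O(M+N)$ tests we find these signs and distribute the points of $X$ among the cells. Cells of dimension zero are never crossed. For each carrier with $m_i\ge1$ we are left with at most $E_i^{m_i+\delta}$ subproblems, with size bounds
\begin{equation}\label{eq:step}
M'=ME_i^{\delta-m_i}\qquad\text{and}\qquad N'=NE_i^{\delta-1}.
\end{equation}
We solve the nonempty ones recursively. All calls use the original sets $U$, $V$, so the constants do not grow.

For (a), repeat this step. There are $O(\log 2N)$ levels, and at each of them a point of $X$ belongs to at most one subproblem. This accounts for the term $M\log 2N$. The rest of the cost is $O(N)$ per call. The sum of $(N')^{d+\eps}$ over the subproblems of a call is at most
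\[
N^{d+\eps}\sum_i E_i^{\,d+\delta+(\delta-1)(d+\eps)}\le N^{d+\eps}\sum_i E_i^{-\delta}\le \tfrac12N^{d+\eps},
\]
so this part of the cost totals $O(N^{d+\eps})$.

For (b), apply the step as described when $M\ge N$, and with the two sides interchanged otherwise. Let $E_*$ be an upper bound on all the $E_i$. When $M\ge N$, \eqref{eq:step} gives $E_*^{1-d}\le M'/N'\le M/N$, and the other case is symmetric. Since we start with $M=N$, the ratio of the two size bounds stays bounded. A call therefore costs $O(\sqrt{MN})=O((MN)^\theta)$, where $\theta=d/(d+1)+\eps/2\le1$. As $1\le m_i\le d$, we have
\[
m_i+\delta+(2\delta-m_i-1)\theta\le3\delta-\eps\le-\delta .
\]
Hence the sum of $(M'N')^\theta$ over the subproblems is at most $\frac12(MN)^\theta$, and (b) follows.
\end{proof}

%-------------------------------------------------------------------------
\subsection{Partitioning the space of witnesses}
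%-------------------------------------------------------------------------

Let $\Lambda$ be a tame set, and let $F$ be a polynomial of bounded degree on $\Lambda\times\Lambda$. A \emph{witness system of order $t\ge1$} for $F$ consists of a tame set $W$ and a tame relation $S\subseteq\Lambda\times W$, whose fibers $S_\alpha=\{w\in W\mid(\alpha,w)\in S\}$ satisfy:
\begin{enumerate}
\item[(W1)] $\dim S_\alpha\le t$ for every $\alpha\in\Lambda$;
\item[(W2)] $\dim\{\alpha\in\Lambda\mid w\in S_\alpha\}\le t+1$ for every $w\in W$;
\item[(W3)] if $F(\alpha,\beta)=0$ then $S_\alpha\cap S_\beta\ne\emptyset$.
\end{enumerate}

\begin{proposition}\label{prop:wit}
Suppose that $F$ has a witness system of order $t$. For any sets $X,Y\subseteq\Lambda$ of at most $N$ tame points each, all the signs of $F$ on $X\times Y$ can be determined with $O(N^{(2t+1)/(t+1)+\eps})$ tests.
\end{proposition}

\begin{proof}
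Put $\theta=(2t+1)/(t+1)+\eps\le2$, $\delta=\eps/4$, and $\eta=1/(4(t+1)^2)$. Apply Lemma~\ref{lem:part} to $W$ and the families $\{S_\alpha\}_{\alpha\in X}$ and $\{S_\beta\}_{\beta\in Y}$.

For an arbitrary $\alpha\in\Lambda$, not necessarily in $X\cup Y$, put $p_i(\alpha)=\dim(S_\alpha\cap Z_i)$. The \emph{type} of $\alpha$ records all the values $p_i(\alpha)$ and the set of cells that $S_\alpha$ meets. There are boundedly many types, and the points of each type form a tame set. Call the connected components of these sets \emph{classes}. They are tame and boundedly many, so $O(N)$ tests find the class of every point of $X\cup Y$. For each pair of classes $U,V$ we handle $(X\cap U)\times(Y\cap V)$ according to three cases.

\smallskip\noindent\emph{Case 1: The types of $U$ and $V$ have no cell in common.}
The cells cover $W$, so $S_\alpha\cap S_\beta=\emptyset$ for all $(\alpha,\beta)\in U\times V$. By (W3), $F$ has no zero on the connected set $U\times V$. Its sign there is constant, and one test reveals it.

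\smallskip
In the other two cases, fix a common cell and let $Z_i$ be its carrier. Let $p$ and $q$ be the values of $p_i$ on $U$ and on $V$, respectively. By (W1), $0\le p,q\le t$.

\smallskip\noindent\emph{Case 2: $p+q\ge m_i$.}
Consider $I=S\cap(U\times Z_i)$. Every fiber of $I$ over $U$ has dimension exactly $p$, so $\dim I=\dim U+p$. By (W2), every fiber over $Z_i$ has dimension at most $t+1$, so $\dim I\le m_i+t+1$. Therefore
\[
\dim U\le m_i-p+t+1\le q+t+1\le2t+1 .
\]
Symmetrically, $\dim V\le2t+1$. Lemma~\ref{lem:param}(b), with $d=2t+1$, now gives the signs with $O(N^\theta)$ tests.

\smallskip\noindent\emph{Case 3: $p+q<m_i$.}
For a cell $\omega$ of $Z_i$, put
\[
X_{\omega,p}=\{\alpha\in X\mid S_\alpha\cap\omega\ne\emptyset,\ p_i(\alpha)=p\},
\]
and define $Y_{\omega,q}$ likewise. All the pairs in this case are covered by the products $X_{\omega,p}\times Y_{\omega,q}$, taken over all $i$, all cells $\omega$ of $Z_i$, and all $0\le p,q\le t$ with $p+q<m_i$. We handle these products recursively, each call starting afresh from $\Lambda$ and $W$.

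Fix $i,p,q$, and assume by symmetry that $p\ge q$. Put $e=m_i-q\ge p+1$ and $N'=NE_i^{\delta-e}$. By Lemma~\ref{lem:part}(b),
\[
|Y_{\omega,q}|\le N'\qquad\text{and}\qquad|X_{\omega,p}|\le E_i^{p-q}N' .
\]
If $N'<1$, the product is empty. Otherwise, split $X_{\omega,p}$ into at most $2E_i^{p-q}$ sets of size at most $N'$. Over all the cells of $Z_i$ this yields at most $2E_i^{e+p+\delta}$ subproblems of size $N'$. Since $p/e\le p/(p+1)\le t/(t+1)$, we have $e+p\le(\theta-\eps)e$, and hence
\[
2E_i^{e+p+\delta}(N')^\theta\le2E_i^{-\eps e+\delta(1+\theta)}N^\theta\le2E_i^{-\delta}N^\theta .
\]
Summing over $i$ and over the at most $(t+1)^2$ pairs $(p,q)$, we see that the $\theta$th powers of the sizes of all the subproblems add up to at most $2(t+1)^2\eta N^\theta=\frac12N^\theta$.

\smallskip
The nonrecursive cost of a call is at most $K_0N^\theta$, with the same constant $K_0$ in all calls. By induction, the total cost is at most $2K_0N^\theta$.
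\end{proof}

\paragraph{The orientation polynomial.}
Represent a non-vertical line $y=\mu x+\nu$ by the vector $(\mu,-1,\nu)$. For non-parallel lines $a,b$, the cross product $a\times b$ gives homogeneous coordinates of $a\cap b$, and its last coordinate is the slope of $b$ minus the slope of $a$. For triples of lines $\alpha=(a_1,a_2,a_3)$ and $\beta=(b_1,b_2,b_3)$, define
\begin{equation}\label{eq:F}
F(\alpha,\beta)=\det(a_1\times b_1,\;a_2\times b_2,\;a_3\times b_3).
\end{equation}
Once the slopes are sorted, the sign of $F$ determines the orientation of the three points $a_i\cap b_i$.

If $a_1=a_2=a_3$, all three cross products are orthogonal to $a_1$, and so $F=0$. The same holds if $b_1=b_2=b_3$. We may thus restrict $F$ to the set $\Lambda$ of triples whose lines are not all equal. With $\sph$ denoting the unit sphere in $\reals^3$, put
\begin{align*}
W&=\{(c,u_1,u_2,u_3)\in(\sph)^4\mid c\cdot u_i=0\text{ for }i=1,2,3\},\\
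S_\alpha&=\{(c,u_1,u_2,u_3)\in W\mid a_i\cdot u_i=0\text{ for }i=1,2,3\}.
\end{align*}
We check that this is a witness system of order $2$.

For (W1), if $c$ is parallel to none of the vectors $a_i$, there are only two choices for each $u_i$. This part of $S_\alpha$ has dimension $2$. There are at most six other vectors $c$. Distinct lines have non-proportional vectors and $\alpha\in\Lambda$, so each such $c$ is parallel to $a_i$ for at most two indices $i$. For these indices $u_i$ ranges over a circle, and for the others over two points. This part also has dimension at most $2$.

For (W2), let $u_i=(x,y,z)\ne0$. The equation $\mu x-y+\nu z=0$ defines a line or the empty set in the $(\mu,\nu)$-plane. Thus a given witness leaves at most one degree of freedom for each of $a_1,a_2,a_3$.

For (W3), if $F(\alpha,\beta)=0$, some $c\in\sph$ is orthogonal to all three vectors $a_i\times b_i$. For each $i$ the vectors $c,a_i,b_i$ are then linearly dependent, so some $u_i\in\sph$ is orthogonal to all of them. The point $(c,u_1,u_2,u_3)$ lies in $S_\alpha\cap S_\beta$.

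Proposition~\ref{prop:wit} therefore gives the following.

\begin{corollary}\label{cor:orient}
For any two sets $X,Y$ of at most $N$ tame triples of non-vertical lines, all the signs of the polynomial~\eqref{eq:F} on $X\times Y$ can be determined with $O(N^{5/3+\eps})$ tests.
\end{corollary}

%-------------------------------------------------------------------------
\section{The improved algorithm for within-triangle intersection-counting}\label{sec:main}
%-------------------------------------------------------------------------

The segments have positive length, and each may include or omit either of its endpoints. In particular, the edges of a simple polygon can be regarded as pairwise disjoint. A \emph{crossing} is a pair $(a,b)\in A\times B$ of non-parallel segments that meet. We identify it with the point $a\cap b$. Collinear pairs, which are excluded by assumption in~\cite{ABCEIS}, are allowed but not counted.

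Each triangle of $C$, even a degenerate one, is defined by the signs of $O(1)$ tame nonconstant affine functions. Let $L$ be the set of these $O(n)$ functions, which we also view as oriented lines. We will find all the crossings, and the sign of every $h\in L$ at every crossing. The counts then follow without further tests.

We first apply a shear $(x,y)\mapsto(x+\lambda y,y)$ that leaves no segment of $A\cup B$ vertical. Each segment excludes at most one value $\lambda\in\{0,\ldots,2n\}$, which can be found by binary search. We then sort the segments by slope. These steps take $O(n\log n)$ tests.

\paragraph{An overview of the algorithm.}
Fix an integer parameter $1\le g\le n^{2/5}$. We cover the crossings by grids of near-linear total size, and cut the grids into tiles formed by at most $g$ segments of each set. Up to logarithmic factors, the order types of all the tiles depend on only $ng^2$ triples of segments of each set, so Corollary~\ref{cor:orient} computes them at a cost of about $(ng^2)^{5/3}$. Each line of $L$ then has to be searched in about $n/g$ tiles. The two costs balance at $g=n^{1/13}$.

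\paragraph{Searching a set of known order type.}
By the \emph{order type} of a finite planar set $P$ we mean the orientations of all its triples, together with its lexicographic order. Aronov \emph{et al.}~\cite{ABCEIS} showed that such information suffices for fast searching. The following slightly slower version uses a halving argument in the style of~\cite{CZ,Fre}, and applies to all degenerate configurations.

\begin{lemma}\label{lem:search}
Let $P$ be a set of $k\ge2$ tame points whose order type is known. The signs on $P$ of a tame nonconstant affine function $h$ can be found with $O(\log^2k)$ tests.
\end{lemma}

\begin{proof}
Call a sign vector on $P$ a \emph{candidate} if, for some distinct $p,q\in P$, it agrees with the orientation of $(p,q,\cdot)$ off the line $pq$ and is monotone along that line. There are $O(k^4)$ candidates, and the order type determines them. The sign vector of $h$ is a candidate. Indeed, we can translate the line $h=0$ until it contains a point of $P$, and then rotate it about that point until it contains a second one. The points off the final line have not changed sides, and $h$ is monotone along the final line.

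For any $Q\subseteq P$, the order type determines the two chains of the convex hull of $Q$ that join its lexicographic extremes. Along either chain the edge directions turn monotonically through an angle less than $\pi$, so the signs of the increments of $h$ are monotone. Binary search therefore finds points minimizing and maximizing $h$ on $Q$ with $O(\log k)$ tests.

We now proceed in rounds. Guess for each $p\in P$ a sign that is most frequent at $p$ among the surviving candidates. For each of the three sets of points with a common guess, find the two extremes of $h$ and test the sign of $h$ there. If all the outcomes agree with the guess, the entire guess is correct. Otherwise we have found the true sign at a point where the guess is wrong. At most half of the surviving candidates have that sign there, and we keep only those. Hence there are $O(\log k)$ rounds.
\end{proof}

\paragraph{Covering the crossings by grids.}
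A \emph{grid} of \emph{size} $k+l$ consists of sequences $a_1,\ldots,a_k\in A$ and $b_1,\ldots,b_l\in B$ with the following properties. Every pair $(a_i,b_j)$ is a crossing, and the points $p_{ij}=a_i\cap b_j$ appear in the order of $j$ along each $a_i$ and in the order of $i$ along each $b_j$. We obtain grids from the hereditary segment tree of Chazelle \emph{et al.}~\cite{CEGS}.

\begin{lemma}\label{lem:grids}
With $O(n\log^3n)$ tests we can find grids of total size $O(n\log^2n)$ that together contain all the crossings.
\end{lemma}

\begin{proof}
Build a balanced segment tree whose leaves are the $x$-coordinates of the endpoints and the open intervals between them. Let $I_v$ be the interval of a node $v$. The $x$-projection of a segment is the disjoint union of $O(\log n)$ canonical intervals. Call the segment \emph{long} at the corresponding nodes, and \emph{present} at these nodes and their ancestors. It is present at $O(\log n)$ nodes. A crossing lies over a canonical interval of each of its two segments, and these intervals are nested. So it lies over some $I_v$ such that one of the segments is long at $v$ and the other is present at $v$. We treat the case where the long segment belongs to $A$; the other case is symmetric.

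Sort the segments of $A$ that are long at $v$ from bottom to top over $I_v$. Let $b\in B$ be present at $v$, and let $b_v$ be its part over $I_v$. By continuity, the long segments that pass below $b_v$, those that meet it, and those that pass above it form three consecutive ranges. We find the middle range by binary search. If $b$ is parallel to a segment in this range, then $b_v$ is contained in that segment and meets no other, and we discard $b$. Otherwise we split the range into $O(\log n)$ dyadic intervals and assign $b$ to each of them. Each dyadic interval $A'$ thus receives a set $B'$, and all pairs in $A'\times B'$ cross over $I_v$. The total size of these sets, over all nodes, is $O(n\log^2n)$.

A segment of $B'$ meets the segments of $A'$ in their vertical order. Sort $B'$ from left to right along the lowest segment $a$ of $A'$. The order is the same along any other $a'\in A'$, since two segments that appear in opposite orders would intersect in the convex region between $a$ and $a'$. Hence $A'$ and $B'$ form a grid. Sorting the sets $B'$ dominates the cost.
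\end{proof}

\paragraph{Applying Fredman's trick.}
Call a grid \emph{small} if its size is at most $g$, and \emph{large} otherwise. The small grids contain $O(ng\log^2n)$ crossings in all. We divide these arbitrarily into $O((n/g)\log^2n)$ \emph{groups} of at most $g^2$ points, and compute the order type of each group by brute force. This takes $O(ng^5\log^2n)$ tests.

In a large grid, cut each of the two sequences into \emph{blocks} of $g$ consecutive segments, the last block being possibly shorter. The crossings between an $A$-block and a $B$-block of the same grid form a \emph{tile}. Let $X$ consist of all ordered triples, with repetitions allowed, of lines supporting segments of a common $A$-block. Here the blocks of all the large grids are taken together. Define $Y$ in the same way for $B$. By Lemma~\ref{lem:grids},
\[
|X|,\,|Y|=O(ng^2\log^2n).
\]
Any three points of a tile are of the form $a_i\cap b_i$, $i=1,2,3$, with $(a_1,a_2,a_3)\in X$ and $(b_1,b_2,b_3)\in Y$. A single application of Corollary~\ref{cor:orient} therefore gives the orientations of all triples in all tiles.

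Given the order of the slopes, comparing $a_1\cap b_1$ with $a_2\cap b_2$ in either coordinate amounts to finding the sign of a fixed polynomial in $(a_1,a_2)\in\reals^4$ and $(b_1,b_2)\in\reals^4$. There are $O(ng\log^2n)$ relevant pairs on each side. Lemma~\ref{lem:param}(b), with $d=4$, thus gives the lexicographic orders at a smaller cost.

Since $g\le n^{2/5}$, we have $ng^5\le(ng^2)^{5/3}$. After adjusting $\eps$, the order types of all the groups and tiles cost $O((ng^2)^{5/3+\eps})$ tests.

\paragraph{Searching with the lines of $L$.}
Let $h\in L$. We apply Lemma~\ref{lem:search} to every group, which takes care of the small grids. Now consider a large grid $a_1,\ldots,a_k$, $b_1,\ldots,b_l$, and one of its $A$-blocks, with first segment $a_i$ and last segment $a_{i'}$. The sign of $h$ is monotone along any segment. Binary searches along $a_i$ and $a_{i'}$ therefore give the signs of $h(p_{ij})$ and $h(p_{i'j})$ for all $j$, with $O(\log n)$ tests.

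Call $j$ \emph{active} for the block if these two signs differ. If $j$ is not active, then $h$ has the same sign at all the crossings of $b_j$ with the block, because they lie between $p_{ij}$ and $p_{i'j}$. It remains to apply Lemma~\ref{lem:search} to those tiles of the block that contain an active index.

The active indices of a block form at most five intervals, since each of the two sign sequences changes value at most twice. Each index $j$ is active for at most two blocks, since the sign of $h$ changes value at most twice along $b_j$. An interval of $z$ indices meets at most $z/g+2$ of the $B$-blocks. So the number of tiles searched in this grid is at most
\[
2l/g+10\lceil k/g\rceil=O((k+l)/g),
\]
where we have used $k+l>g$. Over all grids we search $O((n/g)\log^2n)$ tiles and groups. The signs of $h$ at all the crossings thus cost $O((n/g)\log^4n)$ tests.

\paragraph{The overall cost.}
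The total number of tests is
\[
O\left((ng^2)^{5/3+\eps}+\frac{n^2}{g}\log^4n\right).
\]
Taking $g=\lfloor n^{1/13}\rfloor$ and adjusting $\eps$, we obtain our main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$, within-triangle intersection-counting for two sets of $n$ pairwise disjoint segments and $n$ triangles has a deterministic algebraic decision tree of depth $O(n^{25/13+\eps})$. The tree determines the set of crossings in each triangle, not only their number. The degree and the number of variables of each test are bounded in terms of $\eps$ alone.
\end{theorem}

The near-linear reductions of Chan~\cite{Chan}, used as in~\cite{ABCEIS}, now give:

\begin{corollary}
Intersection of three polygons, coverage by three polygons, and segment concurrency all have algebraic decision trees of depth $O(n^{25/13+\eps})$, for every $\eps>0$.
\end{corollary}

\noindent\textbf{Remark.}
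The preprocessing does not look at $C$, so the triangles may arrive online. For $m$ triangles, where $n^{2/3}\le m\le n^2$, the choice $g=\lfloor m^{3/13}/n^{2/13}\rfloor$ gives a total cost of $O(m^{10/13}n^{15/13+\eps})$.

%-------------------------------------------------------------------------
\section{Extensions}\label{sec:ext}
%-------------------------------------------------------------------------

\subsection{Only one set of disjoint segments}

Suppose that the segments of $A$ are pairwise disjoint, while those of $B$ are arbitrary. Several crossings may now occur at one point, and each of them is counted. The triples of $B$ can no longer be shared among many tiles. We compensate by making the sets of $A$-segments so small that Lemma~\ref{lem:param}(a) handles each triple of $B$ at logarithmic cost. The algorithm is randomized and always correct. We write $O^*(\cdot)$ to hide factors $n^{O(\eps)}$.

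Shear the plane as before, and sort the supporting lines by slope and then by intercept. Whether $(a,b)$ is a crossing depends on the signs of $O(1)$ polynomials in the endpoints of $a$ and $b$. So Lemma~\ref{lem:param}(b), with $d=4$, identifies all the crossings with $O^*(n^{8/5})$ tests. It remains to find their signs with respect to $L$. Put
\[
r=\lceil n^{1/52}\rceil,\qquad g=r^3,\qquad s=\lceil n/g\rceil .
\]

\paragraph{Two nested decompositions.}
Draw a random sample $R$ of $s$ segments of $A$. As they are disjoint, their vertical decomposition has $O(s)$ relatively open cells $\tau$, of dimensions $0$, $1$, and $2$. Each cell either lies in a sampled segment, and then meets no other segment of $A$, or avoids all the sampled segments. Compute the set $A_\tau$ of segments of $A$ that meet $\tau$, for every $\tau$, using $O(ns)$ tests.

Next, draw $s$ random lines from among the lines of $L$ and the lines supporting $B$. Add the lines supporting $R$, the vertical lines through the endpoints of $R$, and four lines bounding a box that contains $A$. Construct the arrangement of these $O(s)$ lines with $O(s^2\log s)$ tests, and triangulate its part in the box without adding vertices. We get $O(s^2)$ relatively open tame simplices $\sigma$, each contained in a known cell $\tau(\sigma)$ of the first decomposition.

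We determine the position of every vertex of the triangulation relative to every line of $L$ and every line supporting $A\cup B$. To do so, divide these lines into batches of $s$, and apply Lemma~\ref{lem:param}(a), with $d=2$, to the vertices and each batch. The cost is $O^*(ns)$. For each such line and each $\sigma$, we now know either that the line crosses $\sigma$ or its constant sign on $\sigma$.

By the $\eps$-net theorem~\cite{HW}, in a range space of bounded VC-dimension on $O(n)$ elements, a random sample of size $s$ meets every range with more than $K_1(n/s)\log n$ elements with probability at least $3/4$, for a suitable constant $K_1$. So with probability at least $1/2$ every $A_\tau$ has size $O(g\log n)$, and every $\sigma$ is crossed by $O(g\log n)$ lines of $L$ and lines supporting $B$. We can check these bounds, and we resample until they hold.

\paragraph{Order types and searches.}
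Let $\sigma$ have positive dimension. At most one line contains it, so $O(g\log n)$ distinct lines supporting $B$ meet it. Divide them into $O^*(g/r)$ sets $G$ of at most $r$ lines. Let $P_{\sigma,G}$ be the set of points where a line of $G$ meets a non-parallel line supporting a segment of $A_{\tau(\sigma)}$.

For each $\tau$, collect the triples in $G^3$ over all sets $G$ of all simplices $\sigma\subseteq\tau$. Apply Lemma~\ref{lem:param}(a), with $d=6$, to the polynomial~\eqref{eq:F}, with these triples as $X$ and with the triples of lines supporting $A_\tau$ as $Y$. Treat the coordinate comparisons in the same way; they also detect coinciding points. This gives the order types of all the sets $P_{\sigma,G}$ at cost
\[
O^*\left(s\cdot(g^3)^6+s^2\cdot\frac gr\cdot r^3\right)=O^*\left(ng^{17}+\frac{n^2}{r}\right).
\]
Using Lemma~\ref{lem:search}, search each $P_{\sigma,G}$ with the lines of $L$ that cross $\sigma$, and with $O(1)$ affine functions whose signs define $\sigma$. This costs $O^*(s^2\cdot(g/r)\cdot g)=O^*(n^2/r)$.

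Every crossing lies in some simplex $\sigma$. If $\sigma$ is a vertex, we recognize this because both supporting lines pass through it, and all its signs are known. Otherwise the crossing belongs to one of the sets $P_{\sigma,G}$. The searches tell us that it lies in $\sigma$, and give its signs for the lines that cross $\sigma$. The signs of all other lines on $\sigma$ are already known. Both $ng^{17}$ and $n^2/r$ are $O(n^{103/52})$, so we have proved the following.

\begin{theorem}\label{thm:one}
Given $n$ pairwise disjoint segments, $n$ arbitrary segments, and $n$ triangles in the plane, the crossings between the two sets of segments that lie in each triangle can be counted with an expected number of $O(n^{103/52+\eps})$ sign tests, for every $\eps>0$.
\end{theorem}

\subsection{Ranges with constantly many directions}

We return to two sets of disjoint segments, and suppose that the lines of $L$ have $O(1)$ prescribed directions, as happens for axis-parallel rectangles. Represent one such direction, after the shear, by $o=(o_1,o_2,0)$. To search a tile with lines of this direction, it suffices to sort its points in the perpendicular direction. Given the order of the slopes, the required comparisons are the signs of
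\[
F_o(a_1,a_2;b_1,b_2)=\det(a_1\times b_1,\;a_2\times b_2,\;o).
\]
This polynomial vanishes if $a_1=a_2$ and $a_1\cdot o=0$, and likewise for $b_1,b_2$. Let $\Lambda$ consist of all other pairs of lines, and put
\begin{align*}
W&=\{(c,u_1,u_2)\in(\sph)^3\mid c\cdot o=c\cdot u_1=c\cdot u_2=0\},\\
S_{(a_1,a_2)}&=\{(c,u_1,u_2)\in W\mid a_1\cdot u_1=a_2\cdot u_2=0\}.
\end{align*}
Here $c$ ranges over a circle and is parallel to $a_i$ for at most one index $i$. The argument preceding Corollary~\ref{cor:orient} therefore shows that this is a witness system of order $1$.

The blocks contain $O(ng\log^2n)$ pairs, so Proposition~\ref{prop:wit} sorts all the tiles with $O^*((ng)^{3/2})$ tests. The crossings of the small grids are sorted directly. The searches proceed as in Section~\ref{sec:main}, with binary search in place of Lemma~\ref{lem:search}, and cost $O^*(n^2/g)$. Taking $g=\lfloor n^{1/5}\rfloor$, we obtain:

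\begin{theorem}\label{thm:dir}
Given two sets of $n$ pairwise disjoint segments, and $n$ convex polygons whose sides have $O(1)$ prescribed directions, the crossings in each polygon can be counted deterministically with $O(n^{9/5+\eps})$ sign tests, for every $\eps>0$.
\end{theorem}

%-------------------------------------------------------------------------
\section{Discussion}\label{sec:disc}
%-------------------------------------------------------------------------

The improvement over~\cite{ABCEIS} comes entirely from Proposition~\ref{prop:wit}. Using Lemma~\ref{lem:param}(b) with $d=6$ in its place, the algorithm of Section~\ref{sec:main} gives back the exponent $60/31$. Our grids replace the hierarchical cuttings of~\cite{ABCEIS}, and spare us a separate treatment of short segments and short triangles.

We do not claim that $25/13$ is optimal, and we have not obtained the near-linear depth that is known for \textsc{3Sum}~\cite{KLM}. Since the problem contains offline triangle range counting, such a bound would also give near-linear decision trees for Hopcroft's problem. Nor have we been able to remove the remaining disjointness assumption from Theorem~\ref{thm:one}. Doing so would give a truly subquadratic decision tree for general collinearity testing, which is still open. Finally, our algorithms perform at least quadratically many discrete steps that the model does not charge for, so they give no new bounds on the real RAM.

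\end{document}
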